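\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\one}{\hat{1}}
\newcommand{\zero}{\hat{0}}
\newcommand{\CA}{\mathcal C(\mathcal A)}

\title[Shellability by elimination of variables]{Shellability of root system arrangements by elimination of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Delucchi, Girard and Paolini that the posets of components of the linear, toric and elliptic arrangements of classical root systems are EL-shellable. We view a component as a triangular system of equations and label each edge by the least equation for the variable that it eliminates. A point count then gives the homotopy type, with closed formulas in all cases.
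\end{abstract}

\maketitle

\section{Introduction}

A root system of type $A$, $B$, $C$ or $D$ defines an arrangement of hypersurfaces in a complex vector space, in a torus, and in a power of an elliptic curve. The connected components of the intersections of these hypersurfaces, ordered by reverse inclusion, form the \emph{poset of components}. For hyperplanes this poset is a geometric lattice, and so it is EL-shellable by a theorem of Bj\"orner \cite{Bj}. In the other two settings it usually has many maximal elements, and a shelling has to fit together the lattices lying below them.

Delucchi, Girard and Paolini \cite{DGP} showed that this can be done, starting from Bibby's description of the components by labeled partitions \cite{Bibby}. They check an edge labeling on five kinds of intervals, using a known labeling of the partition lattice and a theorem on products of posets. They then count spheres through decreasing chains and several families of trees. Paolini \cite{Pao} extended the method to the Dowling posets of Bibby and Gadish \cite{BG}. His proof distinguishes four kinds of intervals and again uses products, with a separate theorem for the subposets that include types $B$ and $D$. In the linear case, a variant of the labeling of \cite{DGP} appears in \cite{DHMPR}.

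\medskip

Here we regard a chain of components as a way of eliminating variables one at a time. We order the possible equations, and label each edge by the least valid equation for the variable just eliminated. A later step may make a smaller equation for the same variable valid, but only by creating a descent. This observation identifies the increasing chain between any two components, in every type, without decomposing the interval. It leads to a short proof of the main theorem of \cite{DGP}.

\begin{theorem*}
Let $\mathcal A$ be the linear, toric or elliptic arrangement of a root system of type $A_n$ ($n\ge1$) or $B_n$, $C_n$, $D_n$ ($n\ge2$). Its poset of components $\CA$, with a maximum adjoined if it has none, is EL-shellable. The order complex of the proper part of this bounded poset is homotopy equivalent to a wedge of spheres, whose number is given in Table \ref{table}. The spheres have dimension $n-2$ in type $A$ and in the linear case, and dimension $n-1$ otherwise.
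\end{theorem*}

\begin{table}[htbp]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|c|c|c}
Type & Linear & Toric & Elliptic\\\hline\hline
$A_n$ & $n!$ & $n!$ & $n!$\\\hline
$B_n$ & $(2n-1)!!$ & $(2n-3)!!\,(n-1)$ & $(2n-5)!!\,(n-1)(n^2+n-3)$\\\hline
$C_n$ & $(2n-1)!!$ & $(2n-1)!!$ & $(2n+1)!!$\\\hline
$D_n$ & $(2n-3)!!\,(n-1)$ & $(2n-5)!!\,(n^2-3n+3)$ & $(2n-7)!!\,(n^4-2n^3-7n^2+20n-15)$
\end{tabular}
\bigskip
\caption{Numbers of spheres, where $(-1)!!=1$ and $(-3)!!=-1$. In \cite{DGP} the elliptic entries of types $B_n$ and $D_n$ are left as sums over set partitions.}
\label{table}
\end{table}

As in \cite{DGP}, only the four infinite families are considered, and the proof works for labeled partitions with any number of signs. The introduction of \cite{DGP} gives the rank of the root system as the dimension of the spheres. The values above are the ones that follow from \cite[Theorem 2]{DGP}.

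Several ideas are borrowed. Labeling an edge by the least of a set of generators goes back to Stanley \cite{St72} and Bj\"orner \cite{Bj}. Our three kinds of equations are modeled on the coherent, signed and non-coherent edges of \cite{DGP}. From that paper we also take the device of placing the label of the top edges among the labels of the signed edges, and the plan of checking that increasing chains stay inside the subposets of types $B$ and $D$. Counting points to find characteristic polynomials is the method of Athanasiadis \cite{Ath} and Blass and Sagan \cite{BS}; see \cite{ACH} for a toric version. Our contribution is the labeling of Definition \ref{def_label} and its analysis. No result of \cite{DGP} or \cite{Pao} is used.

Section \ref{sec_pre} describes the posets in terms of equations, and Section \ref{sec_she} recalls EL-labelings. Shellability is proved in Section \ref{sec_res}, and the spheres are counted in Section \ref{sec_sph}.

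\section{Preliminaries}\label{sec_pre}

We write $[n]=\{1,\dots,n\}$. If $y$ covers $x$ in a poset, we write $x\lessdot y$ and call this pair an \emph{edge}.

\subsection{Labeled partitions as systems of equations}

Fix $n\ge2$ and a finite set $\Sigma$ of $m\ge1$ signs. Let $X$ be an infinite set with an involution $t\mapsto -t$ whose set of fixed points is $\Sigma$, and let $t_1,\dots,t_n$ be the coordinates on $X^n$. We say that $t_i=\pm t_j$ on a subset if one of these two identities holds at all of its points.

\begin{definition}
An \emph{equation for} $j\in[n]$ is one of
\[
t_j=t_i\quad(i<j),\qquad t_j=\sigma\quad(\sigma\in\Sigma),\qquad t_j=-t_i\quad(i<j).
\]
A \emph{flat} is the set of solutions in $X^n$ of a system with at most one equation for each $j$. We denote by $\Pi$ the poset of flats ordered by reverse inclusion. Its minimum is $\zero=X^n$.
\end{definition}

Let $F(x)$ be the set of \emph{free} indices of a flat $x$, namely those for which the system has no equation. The system is triangular. Hence the free coordinates can be chosen arbitrarily, and on $x$ each $t_j$ is either a constant in $\Sigma$ or $\pm t_l$ for some free $l\le j$. If $j$ is free, then $t_j$ can vary while $t_1,\dots,t_{j-1}$ stay fixed, so no equation for $j$ holds on $x$. Thus $F(x)$ depends only on $x$, and $x<y$ implies $F(y)\subsetneq F(x)$.

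Adding an equation $e$ for an index $j\in F(x)$ gives a flat $x\cap e$ with free set $F(x)\setminus\{j\}$. So $x\lessdot x\cap e$, and we say that this edge \emph{eliminates} $j$. Conversely, if $x<y$ and $j\in F(x)\setminus F(y)$, then $x<x\cap e\le y$ for every equation $e$ for $j$ that holds on $y$. Hence every edge $x\lessdot y$ eliminates exactly one index $j$, and
\begin{equation}\label{eq_cover}
y=x\cap e\quad\text{for every equation $e$ for $j$ that holds on $y$.}
\end{equation}
The substitution $t_j=\pm t_i$ creates no new constant value among the coordinates, while $t_j=\sigma$ can create only the value $\sigma$.

\begin{definition}
For a flat $x$ and $\sigma\in\Sigma$, put $x_\sigma=\{j\in[n] : t_j=\sigma\text{ on }x\}$. For $T\subseteq\Sigma$, let
\[
P_T=\{x\in\Pi : |x_\sigma|\neq1\text{ for all }\sigma\in\Sigma\setminus T\},
\]
and let $\widehat P_T$ be $P_T$ with a new maximum $\one$.
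\end{definition}

\begin{remark}
Put $t_{\bar j}=-t_j$. A flat $x$ partitions $\{1,\bar1,\dots,n,\bar n\}$ according to the relation ``$t_u=t_v$ on $x$'', and we label a block by $\sigma$ if its coordinates equal $\sigma$. This identifies $\Pi$ with the poset of $\Sigma$-labeled partitions of \cite{Bibby,DGP}, ordered by label-preserving refinement. The subposets of types $B_n$, $C_n$ and $D_n$ are the $P_T$ with $|T|=1$, $T=\Sigma$ and $T=\emptyset$.
\end{remark}

\subsection{Components of root system arrangements}

Let $X$ be $\mathbb C$, $\mathbb C^*$ or a complex elliptic curve, with the group law written additively. Then $\Sigma$ is the $2$-torsion subgroup, and $m=1$, $2$ or $4$. The arrangement $\mathcal A$ consists of the kernels in $X^n$ of the positive roots, taken in their standard coordinates in $\mathbb Z^n$. In type $D_n$ these are the hypersurfaces $t_i=t_j$ and $t_i=-t_j$ for $i<j$. Type $B_n$ adds $t_i=0$ to this list, and type $C_n$ adds $2t_i=0$.

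\begin{theorem}[{Bibby \cite[Theorem 3.3]{Bibby}; Barcelo--Ihrig \cite{BI} for $X=\mathbb C$}]\label{thm_bibby}
We have $\CA\cong P_T$, where $T=\{0\}$ in type $B_n$, $T=\Sigma$ in type $C_n$, and $T=\emptyset$ in type $D_n$.
\end{theorem}

In type $A_{n-1}$ the hypersurfaces are $t_i=t_j$. Their intersections are connected, and they are the flats that contain the diagonal $\delta=\{t_1=\dots=t_n\}$. So $\CA$ is the interval $[\zero,\delta]$ of $\Pi=P_\Sigma$.

\section{Lexicographic shellability of posets}\label{sec_she}

Suppose that the edges of a finite poset are labeled by elements of a totally ordered set. A maximal chain of an interval is \emph{increasing} if its labels strictly increase from bottom to top. A labeling of a bounded poset is an \emph{EL-labeling} if each interval has exactly one increasing maximal chain, and the word of this chain is lexicographically smaller than that of every other maximal chain of the interval. A poset with an EL-labeling is \emph{EL-shellable}, and then so are its intervals.

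Call a maximal chain of $[x,y]$ \emph{greedy} if each of its edges $z\lessdot z'$ has a strictly smaller label than every other edge $z\lessdot z''$ with $z''\le y$. A greedy chain comes lexicographically before all the others.

\begin{theorem}[{\cite[Theorems 5.8 and 5.9]{BW}, with Hall's theorem \cite[Section 3.8]{St}}]\label{thm_wedge}
Let $Q$ be a bounded, ranked, EL-shellable poset of rank $d\ge1$, with M\"obius function $\mu$. The order complex of $Q\setminus\{\zero,\one\}$ is shellable, and it is homotopy equivalent to a wedge of $(-1)^d\mu(\zero,\one)$ spheres of dimension $d-2$.
\end{theorem}

\section{Shellability of the posets $P_T$}\label{sec_res}

\subsection{EL-labeling by least equations}

\begin{definition}\label{def_label}
The \emph{weights} of the equations for $j$ are
\[
(i,-j)\ \text{ for }t_j=t_i,\qquad (j,0)\ \text{ for }t_j=\sigma,\qquad (i,j)\ \text{ for }t_j=-t_i.
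\]
We compare weights lexicographically in $\mathbb Z^2$. For $j\notin F(y)$, let $w_j(y)$ be the least weight of an equation for $j$ that holds on $y$. An edge $x\lessdot y$ of $\Pi$ that eliminates $j$ gets the label
\[
\lambda(x,y)=w_j(y).
\]
\end{definition}

We will use three direct consequences of the definition.
\begin{enumerate}[(a)]
\item If $z\le y$ and $j\notin F(z)$, then $w_j(y)\le w_j(z)$.
\item The first entry of $w_j(y)$ is the least $i\in[n]$ such that $t_i=\pm t_j$ on $y$.
\item For fixed flats $z<y$, the edges $z\lessdot z'$ with $z'\le y$ have distinct labels. Indeed, at most one equation of each weight holds on $y$, so the label determines $z'$ by \eqref{eq_cover}.
\end{enumerate}

\begin{lemma}\label{lem_drop}
Let $z\lessdot z'$ and $j\notin F(z)$. If $w_j(z')<w_j(z)$, then $\lambda(z,z')<w_j(z)$.
\end{lemma}

\begin{proof}
Let $k$ be the index eliminated by the edge. The largest weight of an equation for $j$ is $(j,0)$. So $w_j(z')$ is the weight of an equation $t_j=\pm t_i$ with $i<j$, which holds on $z'$ but not on $z$. One of $t_i,t_j$ equals $\pm t_k$ on $z$: otherwise both would be functions on $z$ of the coordinates that remain free on $z'$, and the equation would hold on $z$ too. Hence $t_k=\pm t_j$ on $z'$, and by (b) the label $\lambda(z,z')=w_k(z')$ has first entry $i$.

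If the first entry of $w_j(z)$ exceeds $i$, we are done. Otherwise $w_j(z')=(i,-j)$ and $w_j(z)=(i,j)$. Then $t_i=t_j=-t_i$ on $z'$, so that $t_k=t_i$ on $z'$. Thus $w_k(z')$ is $(i,-k)$, or $(i,0)$ if $k=i$. Both are smaller than $(i,j)$.
\end{proof}

\begin{lemma}\label{lem_chain}
Every interval $[x,y]$ of $\Pi$ has exactly one increasing maximal chain, and this chain is greedy. If $x,y\in P_T$, then the chain lies in $P_T$.
\end{lemma}

\begin{proof}
For each $j\in F(x)\setminus F(y)$, take the equation of weight $w_j(y)$ that holds on $y$. These weights are distinct. List the equations as $e_1,\dots,e_r$ by increasing weight, and put
\[
z_a=x\cap e_1\cap\dots\cap e_a,\qquad\text{so that}\qquad x=z_0\lessdot z_1\lessdot\dots\lessdot z_r=y.
\]

\emph{The chain is increasing and greedy.} Since $e_a$ holds on $z_a$, property (a) shows that $\lambda(z_{a-1},z_a)$ is the weight of $e_a$. So the chain is increasing. Any edge $z_{a-1}\lessdot z$ with $z\le y$ eliminates the index of some $e_b$ with $b\ge a$, and by (a) its label is at least the weight of $e_b$. Together with (c), this shows that the chain is greedy.

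\emph{It is the only increasing chain.} In any increasing maximal chain of $[x,y]$, consider the edge that eliminates a given $j$. Its label is the value of $w_j$ at its upper end. If $w_j$ dropped further up the chain, then by Lemma \ref{lem_drop} the first edge where it drops would have a smaller label, which is impossible. So $j$ is eliminated with label $w_j(y)$. The chain therefore has the same word as ours, and the two coincide by (c).

\emph{It lies in $P_T$ if $x$ and $y$ do.} Fix $\sigma\in\Sigma\setminus T$. The sets $(z_a)_\sigma$ grow with $a$, and neither $x_\sigma$ nor $y_\sigma$ is a singleton. So it suffices to show that if $(z_{a-1})_\sigma=\emptyset\ne(z_a)_\sigma$, then $(z_a)_\sigma=y_\sigma$.

In this situation $e_a$ creates the value $\sigma$, so it is an equation $t_j=\sigma$. Then $w_j(y)=(j,0)$, and $j=\min y_\sigma$ by (b). Every other $l\in y_\sigma$ has $w_l(y)=(j,-l)<(j,0)$, so it is eliminated before $j$ if it is free on $x$. Thus no element of $y_\sigma$ is free on $z_a$. Now let $k\in y_\sigma$. If $t_k=\pm t_l$ on $z_a$, then $l\in y_\sigma$ too, so $l$ is not free on $z_a$. Hence $t_k$ is constant on $z_a$, and $k\in(z_a)_\sigma$.
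\end{proof}

\begin{theorem}\label{thm_main}
For every $T\subseteq\Sigma$, the poset $\widehat P_T$ is ranked of rank $n+1$ and EL-shellable.
\end{theorem}

\begin{proof}
By Lemma \ref{lem_chain}, every edge of $P_T$ is an edge of $\Pi$, and each interval of $P_T$ has a unique increasing maximal chain, which is greedy. It remains to accommodate $\one$.

Let $z\in P_T$. If $k\in F(z)$ and $k>1$, then imposing $t_k=t_1$ creates no new constant value, and so gives an edge of $P_T$. Its label is $(1,-k)$, the least weight of any equation for $k$. If $F(z)=\{1\}$, then some equation $t_1=\sigma$ gives an edge of $P_T$. Indeed, take $\sigma$ with $z_\sigma\ne\emptyset$ if there is one; otherwise any $\sigma$ will do, as all $n\ge2$ coordinates become equal to $\sigma$. For each $z$ with $F(z)=\{1\}$, choose one such edge and call it \emph{marked}. It follows that the maximal elements of $P_T$ are those without free indices, so $\widehat P_T$ is ranked of rank $n+1$.

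Lower the label of each marked edge from $(1,0)$ to $(1,-1)$, and give every edge ending in $\one$ the label $(1,0)$. Since $(1,-1)$ is not a weight, the lowering only affects comparisons between two edges that both eliminate $1$. Two such edges never lie in one chain, and by (c) they never start at the same element of an interval of $P_T$. So the increasing chains and the greedy chains of these intervals are unchanged.

A maximal chain of $[x,\one]$ eliminates each $k\in F(x)$ once and ends with the label $(1,0)$. If it is increasing, then its other labels are smaller than $(1,0)$, so each $k$ is eliminated with label $(1,-k)$. This forces the chain: it imposes $t_k=t_1$ for the indices $k\in F(x)\setminus\{1\}$ from the largest to the smallest, then follows the marked edge if $1\in F(x)$, and then goes to $\one$. This chain exists and is increasing. It is greedy, because an edge that eliminates $k$ has label at least $(1,-k)$, with equality for at most one edge starting at a given element.
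\end{proof}

\subsection{The case of root systems}

\begin{corollary}\label{cor_root}
For each arrangement $\mathcal A$ of Section \ref{sec_pre}, the poset $\CA$, with a maximum adjoined if it has none, is EL-shellable.
\end{corollary}

\begin{proof}
In type $A$, and in the linear case, $\CA$ is an interval of some $\widehat P_T$. In the remaining cases $m\ge2$ and the points $(\sigma,\dots,\sigma)$ are distinct maximal elements, so the bounded poset is $\widehat P_T$ by Theorem \ref{thm_bibby}. Now apply Theorem \ref{thm_main}.
\end{proof}

\section{The homotopy type of the posets $P_T$}\label{sec_sph}

By Theorem \ref{thm_wedge}, only a M\"obius number remains to be computed. Put $b=|\Sigma\setminus T|$ and $(n)_r=n(n-1)\cdots(n-r+1)$. For $b=0$ the following formula is a case of \cite[Theorem 2.5.2]{BG}.

\begin{theorem}\label{thm_chi}
The characteristic polynomial $\chi(q)=\sum_{x\in P_T}\mu(\zero,x)\,q^{|F(x)|}$ of $P_T$ is
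\[
\chi(q)=\sum_{r=0}^{\min(b,n)}\binom br\,(n)_r\prod_{i=0}^{n-r-1}(q-m-2i).
\]
\end{theorem}

\begin{proof}
Let $Y\subset X$ be a set of $q$ elements that contains $\Sigma$ and is stable under the involution. Such sets exist for infinitely many $q$. A flat $x$ has $q^{|F(x)|}$ points in $Y^n$.

For $p\in Y^n$, impose all the equations satisfied by $p$, but omit $t_j=\sigma$ whenever $\sigma\notin T$ and $p_j$ is the only coordinate equal to $\sigma$. Grouping the indices by the orbit $\{\pm p_j\}$ shows that the result is a flat $x_p\in P_T$. No omitted equation holds on a flat of $P_T$ through $p$, so the flats of $P_T$ through $p$ form the interval $[\zero,x_p]$. Therefore
\[
\chi(q)=\sum_{p\in Y^n}\ \sum_{x\le x_p}\mu(\zero,x)=\bigl|\{p\in Y^n : x_p=\zero\}\bigr|.
\]
These are the points whose coordinates avoid $T$ and lie in distinct orbits. If exactly $r$ coordinates lie in $\Sigma$, their values and positions can be chosen in $\binom br(n)_r$ ways. The other coordinates can then be chosen in turn in $q-m,\ q-m-2,\ \dots$ ways.
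\end{proof}

In type $A_n$, the same count in $Y^{n+1}$, using only the equations $t_j=t_i$, gives $q(q-1)\cdots(q-n)$. The coefficient of $q$ is $\mu(\zero,\delta)=(-1)^nn!$. Since $[\zero,\delta]$ has rank $n$, we obtain $n!$ spheres of dimension $n-2$.

In types $B_n$, $C_n$ and $D_n$ we have $b=m-1$, $0$ and $m$, respectively. If $m=1$, then $P_T$ is bounded of rank $n$ with M\"obius number $\chi(0)$, so there are $(-1)^n\chi(0)$ spheres of dimension $n-2$. If $m\ge2$, then $\widehat P_T$ has rank $n+1$ and M\"obius number $-\chi(1)$, so there are $(-1)^n\chi(1)$ spheres of dimension $n-1$.

\subsection{Linear and toric arrangements}

In both cases we evaluate at $q-m=-1$, and the number of spheres is
\[
\sum_{r}(-1)^r\binom br\,(n)_r\,(2n-2r-1)!!.
\]
For $b=0$, $1$ and $2$ this equals
\[
(2n-1)!!,\qquad (2n-3)!!\,(n-1),\qquad (2n-5)!!\,(n^2-3n+3).
\]
These are the linear and toric entries of Table \ref{table}.

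\subsection{Elliptic arrangements}

Here $q-m=-3$, and the number of spheres is
\[
\sum_{r}(-1)^r\binom br\,(n)_r\,(2n-2r+1)!!.
\]
For $b=0$ this is $(2n+1)!!$. For $b=3$ and $b=4$, taking out the common double factorial gives
\[
(2n-5)!!\,(n-1)(n^2+n-3)\qquad\text{and}\qquad(2n-7)!!\,(n^4-2n^3-7n^2+20n-15).
\]
This completes Table \ref{table} and, with Corollary \ref{cor_root}, the proof of the theorem stated in the introduction.

\end{document}
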